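\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\hno}{\mathcal{H}^{N-1}}
\newcommand{\ca}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Per}{Per}
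\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{av}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Random wells]{Random wells in heterogeneous Cahn--Hilliard functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sharp-interface limit of the scalar Cahn--Hilliard functional in a random medium whose wells fluctuate on the scale of the diffuse interface.
The potential is only measurable in space and continuous in the phase variable.
It has finite range of dependence and is symmetric in law, and the disorder is small but does not vanish in the limit.
In dimension $N\geq3$ we prove that two pure phases coexist, and that the energy in excess of a pure phase almost surely $\Gamma$-converges to a deterministic, possibly anisotropic, perimeter.
We also prove compactness and the convergence of constrained minimizers to a Wulff shape.
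The restriction on the dimension is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gradient theory of van der Waals and of Cahn and Hilliard \cite{CH} describes how a mixture of two fluids separates into its components.
The mixture fills a container $\Omega\subset\R^N$ and its state is a function $u\colon\Omega\to\R$. In a homogeneous medium, its equilibria minimize
\[
\int_\Omega\Big[\frac1\e W_0(u)+\e|\nabla u|^2\Big]\dd x .
\]
The potential $W_0\geq0$ vanishes only at the two pure phases, which we normalize to $\pm1$, and $\e$ is the width of the layer between them.
As $\e\to0$ these functionals $\Gamma$-converge to $\sigma_0\Per(\{u=-1\};\Omega)$, where
\begin{equation}\label{eq:sigma0}
\sigma_0\coloneqq\int_{-1}^1 2\sqrt{W_0(s)}\dd s .
\end{equation}
This is due to Modica \cite{Mod} and Sternberg \cite{Ste}; see \cite{FT} for vector-valued phases.

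In a heterogeneous medium the wells depend on the position.
Lipschitz wells were treated by Bouchitt\'e \cite{Bou} in the scalar case, and by Cristoferi and Gravina \cite{CG} in the vectorial one.
Recently, Cristoferi, Deutsch and Pignatelli \cite{CDP} proved compactness for wells of bounded variation, and identified the $\Gamma$-limit for wells that are piecewise of class $W^{1,2}\cap C^0$.
They are motivated by rough environments such as the cytoplasm, porous rocks and elastic networks, and they name still rougher wells as the next goal.
In all these works the regularity of the wells serves two purposes.
A pure phase can follow its well at no bulk cost, and the potential can be frozen across a transition layer, so that the surface tension solves a one-dimensional problem.

Both properties are lost if the medium is still rough on the scale of the transition layer. The natural model for such a medium is
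\begin{equation}\label{eq:F}
F_\e(u)\coloneqq\int_\Omega\Big[\frac1\e W\Big(\frac x\e,u\Big)+\e|\nabla u|^2\Big]\dd x ,
\end{equation}
where $W$ is a stationary random potential.
If the wells are \emph{fixed} and only the shape of the potential, or the gradient term, oscillates, the $\Gamma$-limit is known. We refer to \cite{ABC,CFHP} for periodic media, to \cite{Morfe,Mar} for ergodic media, and to \cite{MW} for heterogeneities finer than $\e$.
Oscillating wells have been studied in \emph{periodic} media. See \cite{BZ} for dimension one, \cite{CFG} for periods much larger than $\e$, and \cite{DLN} for a small periodic forcing term at the scale $\e$.

The closest result on \emph{random} wells is due to Dirr and Orlandi \cite{DO09}.
They consider, on the torus in dimension $N\geq3$, the potential $W_0(s)+\theta_\e\,\omega(y)s$, where $\omega$ is a random checkerboard and $\theta_\e$ is of order $1/|\log\e|$.
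They find two phases converging to $\pm1$, and they compute the cost of a bubble of one phase inside the other.
To our knowledge, the limit has remained open when the strength of the disorder is fixed, however small.

The obstacle is the one described by Imry and Ma \cite{IM} for the random field Ising model.
In the variable $y=x/\e$, a region of diameter $L$ prefers one phase to the other by a random amount of order $L^{N/2}$, while an interface around it costs $L^{N-1}$.
For $N\leq2$ this destroys the coexistence of phases \cite{AW,DO11}.
For $N\geq3$ a typical region cannot pay for an interface, but atypical regions of every size do, and they occur with positive density.
Thus a pure phase is neither constant nor uniformly close to a well. It contains droplets of the other phase of all sizes, its energy diverges like $1/\e$, and an interface can lower its cost by passing through them.
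For the Ising model, long range order in this regime was proved by Imbrie \cite{Imb}, Bricmont and Kupiainen \cite{BK}, and Ding and Zhuang \cite{DZ}.
Surface tension and Wulff shapes are known for random couplings \cite{Wouts}, where no phase is locally preferred. We know of no such result for random fields of fixed strength.

The goal of this paper is to identify the $\Gamma$-limit of \eqref{eq:F} at fixed disorder, with no regularity of the wells.
We assume that $N\geq3$, and that $W$ has finite range of dependence, is symmetric in law, and is uniformly close to a continuous double-well potential $W_0$.
We construct two stationary pure phases $u^-\leq u^+$ (Theorem \ref{thm:phases}).
Sequences whose energy exceeds that of $u^+$ by a bounded amount converge to sets of finite perimeter (Theorem \ref{thm:compactness}).
The excess energy of a droplet of $u^-$ in $u^+$ $\Gamma$-converges, almost surely, to
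\[
\int_{\partial^*E}\sigma(\nu_E)\dd\hno ,
\]
where $\sigma$ is deterministic, convex and close to $\sigma_0$ (Theorem \ref{thm:gamma}).
Unlike in \cite{CDP}, the phase variable has to be scalar.

The proof has three parts.
The first is a Peierls inequality, valid for every function and not only for minimizers, which bounds the size of the large contours by the excess energy.
It rests on the idea of Ding and Zhuang \cite{DZ} of flipping the disorder together with the phase, and on the coarse graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}.
We need it for arbitrary families of contours, and for a continuous field whose potential may be arbitrarily degenerate at the wells.
The second part replaces the uniqueness of the pure phases, which is false under our assumptions.
Minimizers are stable under pointwise maxima and minima, as in Moser's theory \cite{Moser} and in \cite{DO11}. We use this to select two ground states with no other ground state between them.
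The third part identifies the surface tension, although the excess energy density has no sign.
We show that the energy densities of the two phases differ by a divergence, and deduce that the excess energy converges to a measure, to which the blow-up method \cite{FM92} applies.
The cell problem is integrated over all parallel hyperplanes, in the spirit of the coarea argument of \cite{CT}, so that only an ergodic theorem on cubes is needed.

\section{Assumptions and main results}

Let $N\geq3$ and $Q\coloneqq[0,1)^N$. Fix $K>1$, an integer $r_0\geq0$, and an even continuous function $W_0\colon\R\to[0,\infty)$ that vanishes exactly at $\pm1$.
The disorder is a family $\omega=(\omega_z)_{z\in\Z^N}$ of independent, identically distributed variables with values in a standard Borel space $\mathsf S$.
We denote its law by $\PP$, and set $(\tau_z\omega)_{z'}\coloneqq\omega_{z+z'}$.
We consider real-valued potentials $W(\omega,y,s)$ that satisfy the following assumptions, for all $\omega$, $y\in\R^N$ and $s\in\R$.
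\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} $W$ is measurable, and continuous in $s$.
\item\label{H2} $W(\omega,y+z,s)=W(\tau_z\omega,y,s)$ for $z\in\Z^N$. If $y\in Q$, then $W(\omega,y,s)$ depends only on the variables $\omega_z$ with $|z|_\infty\leq r_0$.
\item\label{H3} There is a measurable map $\iota\colon\mathsf S\to\mathsf S$, preserving the law of $\omega_0$, such that $W(\iota\omega,y,s)=W(\omega,y,-s)$. Here $\iota$ acts on every coordinate.
\item\label{H4} $|W(\omega,y,s)-W_0(s)|\leq\theta$ if $|s|\leq K$.
\item\label{H5} $W(\omega,y,s)\geq W(\omega,y,\pm K)$ if $\pm s\geq K$.
\end{enumerate}
We usually omit $\omega$ from the notation.

\begin{remark}
Nothing is assumed on the number of the wells, on their regularity, or on the growth of $W$ near them.
Condition \ref{H3} is a symmetry of the law, not of the single realization. It says that neither phase is preferred on average.
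Condition \ref{H5} only ensures that truncation at $\pm K$ does not increase the energy.
\end{remark}

\begin{example}[Random wells]
Let $(\alpha_z,\beta_z)\in[-1,1]^2$ be independent pairs with a common law, invariant under $(\alpha,\beta)\mapsto(-\beta,-\alpha)$. On $z+Q$ set $a\coloneqq-1+\delta\alpha_z$ and $b\coloneqq1+\delta\beta_z$. Consider
\[
W(y,s)=(s-a(y))^2(s-b(y))^2\qquad\text{or}\qquad W(y,s)=f\big(\min\{|s-a(y)|,|s-b(y)|\}\big),
\]
where $f$ is continuous, non-decreasing, and zero only at $0$. The assumptions hold with $K=2$, and with $\theta\to0$ as $\delta\to0$.
One may also let the wells depend in any bounded, measurable and local way on a marked Poisson process, subject to \ref{H3}.
\end{example}

\begin{example}[Random field]\label{ex:field}
The assumptions hold for $W(y,s)=(1-s^2)^2+\delta\,\omega_{\lfloor y\rfloor}s$, if $\omega_0$ is bounded and symmetric and $\delta$ is small.
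\end{example}

In the variable $y=x/\e$ we write
\[
e(u)\coloneqq W(y,u)+|\nabla u|^2,\qquad \cE(u;U)\coloneqq\int_Ue(u)\dd y .
\]
A function $u\in H^1_{\rm loc}$ is \emph{admissible} if $|u|\leq K$. For a bounded open set $U$ and an admissible $v$, let
\[
\bI(v;U)\coloneqq\min\{\cE(u;U):u\text{ admissible},\ u-v\in H^1_0(U)\}.
\]
We call $v$ a \emph{local minimizer} if $\cE(v;U)=\bI(v;U)$ for all such $U$.
A random field $f$ is \emph{stationary} if the law of $(W,f)$ is invariant under integer translations, and then we set $\langle f\rangle\coloneqq\E\int_Qf\dd y$.

\begin{definition}
A \emph{state} is a stationary admissible random field $u$, possibly defined on an extension of the probability space.
Let $\bar e$ be the infimum of $\langle e(u)\rangle$ over all states. A \emph{ground state} is a state that attains it.
\end{definition}

From now on we fix $\eta\in(0,1/4)$. The results of this section hold under \ref{H1}--\ref{H5} whenever $\theta\leq\theta_0$, for a constant
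\[
\theta_0=\theta_0(N,W_0,K,r_0,\eta)>0 .
\]
We first identify the objects that take the place of the wells.

\begin{theorem}\label{thm:phases}
There exist ground states $u^-\leq u^+$, which are measurable functions of $W$, such that:
\begin{enumerate}[label=(\roman*)]
\item almost surely, $u^-$ and $u^+$ are local minimizers;
\item $\langle|u^\pm\mp1|\rangle\leq\eta$;
\item if $u$ is a ground state and $u^-\leq u\leq u^+$, then almost surely $u\equiv u^-$ or $u\equiv u^+$.
\end{enumerate}
\end{theorem}

Let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary, let $F_\e$ be given by \eqref{eq:F}, and set $u^\pm_\e(x)\coloneqq u^\pm(x/\e)$.

\begin{definition}\label{def:conv}
For $u\in L^1(\Omega)$ let $\widehat u\coloneqq(u\wedge u^+_\e)\vee u_\e^-$. For a measurable set $E\subset\Omega$, we write $u_\e\to E$ if
\[
d_\e(u_\e,E)\coloneqq\int_E|\widehat u_\e-u_\e^-|\dd x+\int_{\Omega\setminus E}|\widehat u_\e-u_\e^+|\dd x\to0 .
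\]
\end{definition}

Almost surely $u^+_\e-u^-_\e\rightharpoonup\langle u^+-u^-\rangle>0$, so the limit is unique up to null sets.

\begin{remark}
This is the analogue of the $L^1$ convergence to $a\ca_E+b\ca_{\Omega\setminus E}$ used in \cite{CDP}. The truncation cannot be omitted in our generality.
For instance, $W$ may be deterministic, even and non-negative, with zeros $\pm1$ and $\pm(1+\delta)$. Then $u^\pm=\pm1$, but a sequence with bounded energy may also take the value $1+\delta$ on a large set.
\end{remark}

We now state the compactness result, which requires no boundary condition.

\begin{theorem}\label{thm:compactness}
Almost surely, the following holds for every $\Omega$. If $\e_n\to0$ and $u_n\in H^1(\Omega)$ satisfy
\[
\sup_n\big[F_{\e_n}(u_n)-F_{\e_n}(u^+_{\e_n})\big]<\infty,
\]
then a subsequence of $\{u_n\}_n$ converges to a set $E\subset\Omega$ of finite perimeter in $\R^N$.
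\end{theorem}

By the ergodic theorem, $\e F_\e(u_\e^+)\to\bar e\,|\Omega|$. If $W\geq0$ and no constant is a well at almost every point, then $\bar e>0$ and the energy diverges.
We therefore measure it from that of a pure phase.

\begin{definition}
We set $\cF_\e(u)\coloneqq F_\e(u)-F_\e(u_\e^+)$ if $u-u^+_\e\in H^1_0(\Omega)$, and $\cF_\e(u)\coloneqq+\infty$ otherwise.
Given $\sigma\colon\mathbb S^{N-1}\to\R$, we set
\[
\cF_0(E)\coloneqq\int_{\partial^*E}\sigma(\nu_E)\dd\hno
\]
if $E\subset\Omega$ has finite perimeter in $\R^N$, and $\cF_0(E)\coloneqq+\infty$ otherwise. The integral includes the part of $\partial^*E$ that lies on $\partial\Omega$.
\end{definition}

\begin{theorem}\label{thm:gamma}
There is a deterministic function $\sigma$, whose positively one-homogeneous extension is convex, such that
\begin{equation}\label{eq:sigmabounds}
(1-3\eta)\sigma_0\leq\sigma\leq(1+\eta)\sigma_0\qquad\text{on }\mathbb S^{N-1},
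\end{equation}
and such that, almost surely, $\cF_\e$ $\Gamma$-converges to $\cF_0$ for every $\Omega$. Namely, for every measurable $E\subset\Omega$:
\begin{enumerate}[label=(\roman*)]
\item if $\e_n\to0$ and $u_n\to E$, then $\cF_0(E)\leq\liminf_n\cF_{\e_n}(u_n)$;
\item there exist $u_\e\to E$ with $\limsup_{\e\to0}\cF_\e(u_\e)\leq\cF_0(E)$.
\end{enumerate}
\end{theorem}

The function $\sigma$ is given by the cell formulas \eqref{eq:sigma1} and \eqref{eq:sigma}. The theorem yields the shape of equilibrium droplets.

\begin{corollary}\label{cor:wulff}
Let $0<m_*<|\Omega|$, and let $u_\e$ minimize $\cF_\e$ under the constraint
\[
\int_\Omega(u^+_\e-\widehat u)\dd x\geq m_*\langle u^+-u^-\rangle .
\]
Almost surely, every sequence $\e_n\to0$ has a subsequence along which $u_{\e_n}$ converges to a minimizer $E$ of $\cF_0$ among the sets with $|E|\geq m_*$.
Let $E_\sigma$ be the dilation of the Wulff shape $\{x:x\cdot\nu<\sigma(\nu)\text{ for all }\nu\}$ with volume $m_*$. If $\Omega$ contains a translate of $E_\sigma$, then $E$ is a translate of $E_\sigma$.
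\end{corollary}

\begin{remark}
The assumption $N\geq3$ cannot be dropped. For a model of the type in Example \ref{ex:field} with absolutely continuous disorder, Dirr and Orlandi \cite{DO11} proved that in dimension $N\leq2$ the macroscopic minimizer is unique, so that there are not two phases.
We do not treat vector-valued phases, non-symmetric laws or strong disorder, nor free or periodic boundary conditions in Theorem \ref{thm:gamma}.
\end{remark}

\section{Preliminaries}

The letter $C$ denotes a constant that may depend on $N$, $W_0$, $K$, $r_0$, $\eta$ and on the domains and cut-off functions under consideration. It never depends on $\omega$, or on $\theta\leq1/2$. We write $\mathbb B_r(x)$ for open balls.

\subsection{Sets of finite perimeter}

We use the notation and the basic results of \cite{AFP,Maggi}, with $\nu_E$ the outer normal. Let $\cD$ be the countable set of unit vectors that are multiples of integer vectors.

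\begin{proposition}\label{prop:poly}
Let $E\subset\Omega$ have finite perimeter in $\R^N$. There are polyhedra $P_j\Subset\Omega$ with normals in $\cD$ such that $|P_j\triangle E|\to0$ and
\[
\limsup_j\int_{\partial P_j}f(\nu_{P_j})\dd\hno\leq\int_{\partial^*E}f(\nu_E)\dd\hno
\]
for every bounded upper semicontinuous function $f$ on $\mathbb S^{N-1}$.
\end{proposition}

Indeed, one pushes $E$ into $\Omega$ along a smooth field transversal to $\partial\Omega$. Then one approximates it, in measure and in perimeter, by polyhedra with rational vertices \cite[Chapter 13]{Maggi}. The inequality follows from Reshetnyak's theorem \cite[Theorem 2.39]{AFP}, applied to continuous majorants of $f$.

\subsection{Ergodic theorems and concentration}

For a stationary field $f$ with $\langle|f|\rangle<\infty$, let $\av(f)$ be the conditional expectation of $\int_Qf$ with respect to the translation invariant events. If $f$ is a function of $W$, then $\av(f)=\langle f\rangle$.

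\begin{theorem}[{see \cite[Section 7.1]{JKO}}]\label{thm:ergodic}
Almost surely, $f(R\,\cdot)\rightharpoonup\av(f)$ weakly in $L^1_{\rm loc}(\R^N)$ as $R\to\infty$.
\end{theorem}

\begin{theorem}[\cite{AK}, see also \cite{DMM}]\label{thm:AK}
Let $\cM(\omega,U)$ be integrable random variables, indexed by the boxes $U$ with integer vertices. Assume that $\cM(\tau_z\omega,U)=\cM(\omega,U+z)$, that $\cM$ is subadditive under finite partitions into boxes, and that $\bar\cM\coloneqq\inf_U\E\cM(U)/|U|>-\infty$.
Then almost surely, for every cube $U$ with rational vertices, $\cM(nU)/|nU|\to\bar\cM$ as $n\to\infty$ along the integers for which $nU$ has integer vertices.
\end{theorem}

\begin{theorem}[\cite{McD}]\label{thm:McD}
Let $f$ be a function of $n$ independent variables that changes by at most $c$ when one of them is changed. Then $\PP(|f-\E f|>t)\leq2\exp(-2t^2/(nc^2))$.
\end{theorem}

\section{Technical results}

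The aim of this section is the Peierls inequality of Proposition \ref{prop:peierls}. We start with a deterministic tool.

\subsection{Gluing}

For admissible $u,v$ and a $1$-Lipschitz function $d\geq0$, set
\[
[u,v]_d\coloneqq v+\max\{-d,\min\{u-v,d\}\}.
\]
This function is admissible. It equals $v$ on $\{d=0\}$, it equals $u$ on $\{d\geq|u-v|\}$, and elsewhere it equals $v\pm d$. Hence, with $C_0=C_0(W_0,K)$,
\begin{equation}\label{eq:glue}
e([u,v]_d)\leq e(u)+C_0(1+|\nabla v|^2)\qquad\text{a.e. on }\{0<d<|u-v|\}.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $u$ and $v$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item For every bounded open set $U$,
\[
\bI(v;U)\leq\cE(u;U)+C_0\int_{U\cap\{\dist(\cdot,U^c)<|u-v|\}}(1+|\nabla v|^2)\dd y .
\]
\item For every non-negative $\varphi\in C^1_c(\R^N)$,
\[
\int\varphi\,e(u)\dd y\geq\int_0^\infty\bI(v;\{\varphi>\lambda\})\dd\lambda-C_0\int|u-v|(1+|\nabla v|^2)\sup_{\mathbb B_{2K}(y)}|\nabla\varphi|\dd y .
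\]
\item If $v$ is a local minimizer, then $\int_{z+Q}|\nabla v|^2\dd y\leq C$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the competitor $[u,v]_d$ with $d=\dist(\cdot,U^c)$.
For (b), integrate (a) over the sets $U=\{\varphi>\lambda\}$. A point $y$ contributes to the error only if $\varphi(y')\leq\lambda<\varphi(y)$ for some $y'$ with $|y-y'|<|u(y)-v(y)|$. These values of $\lambda$ lie in an interval of length at most $|u(y)-v(y)|\sup_{\mathbb B_{2K}(y)}|\nabla\varphi|$.
For (c), compare $v$ with $[v,0]_d$, where $d=\dist(\cdot,z+Q)$. The two functions agree outside the set $(z+Q)\cup\{d<|v|\}$. This set has measure at most $C$, and $|\nabla[v,0]_d|\leq1$ on it.
\end{proof}

For a cube $B$ we define the \emph{excess}
\[
X(u;B)\coloneqq\cE(u;B)-\min\{\cE(v;B):v\text{ admissible}\}.
\]
If $v$ is a local minimizer, then (a) and (c) give
\begin{equation}\label{eq:excess1}
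X(v;B)\leq C|B|^{(N-1)/N}\qquad\text{for }|B|\geq1.
\end{equation}
If $B$ is divided into cubes $B'$ of side $m\geq1$, we can use (a) to glue the minimizers in the cubes $B'$ to the constant $0$. This gives
\begin{equation}\label{eq:excess2}
\sum_{B'}X(u;B')\leq X(u;B)+C|B|/m .
\end{equation}

\subsection{Contours}

Set
\[
\cE_0(u;U)\coloneqq\int_U\big[W_0(u)+|\nabla u|^2\big]\dd y,\qquad\Phi(s)\coloneqq\int_0^s2\sqrt{W_0(t)}\dd t .
\]
Note that $\Phi$ is odd, that $2\Phi(1)=\sigma_0$, and that $\int_U|\nabla\Phi(u)|\leq\cE_0(u;U)$.

\begin{lemma}\label{lem:good}
Let $\kappa\in(0,1)$, let $P$ be a box with sides between $\ell$ and $3\ell$, and let $u$ be admissible with $\cE_0(u;P)\leq\kappa\ell^{N-1}$. Then, for some $\xi\in\{\pm1\}$,
\[
\int_P|u-\xi|\dd y\leq\alpha\ell^N,\qquad\alpha\coloneqq C_1\kappa^{N/(N-1)}+\varpi(\ell).
\]
Here $C_1$ and $\varpi$ depend only on $N,W_0,K$, and $\varpi(\ell)\to0$ as $\ell\to\infty$.
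\end{lemma}

\begin{proof}
By the coarea formula, $\Per(\{u>t\};P)\leq C\kappa\ell^{N-1}$ for some $|t|<1/2$. By the relative isoperimetric inequality, one of the sets $\{u\leq t\}$ and $\{u>t\}$ has measure at most $C\kappa^{N/(N-1)}\ell^N$ in $P$. Assume it is the first. On the second, $|u-1|\leq\delta+C_\delta W_0(u)$ for every $\delta>0$. We conclude with $\varpi(\ell)=\inf_\delta(3^N\delta+C_\delta/\ell)$.
\end{proof}

Since $N/(N-1)>1$, we can fix first $\kappa$ small and then an integer $\ell\geq4K+r_0+4$ large, so that
\begin{equation}\label{eq:choice}
\alpha\leq\frac\eta2,\qquad 4\cdot5^N\Big(C_0+\max_{[-K,K]}\Phi'\Big)\alpha\,\ell^{N-1}\leq\frac{\eta\beta}{10},\qquad\text{where }\beta\coloneqq3^{-N}\kappa\ell^{N-1}.
\end{equation}
These choices do not depend on $\theta$.

A \emph{cube of level} $J\geq1$ is a set $B=z+[0,2^J\ell)^N$ with $z\in\Z^N$. We divide it into $V\coloneqq2^{JN}$ \emph{cells} of side $\ell$, which we identify with the points of $\Lambda\coloneqq\{1,\dots,2^J\}^N$. Distances between cells are measured in the maximum norm of $\Lambda$. An \emph{edge} is a pair of cells with a common face. For a cell $c$, let $c^*$ be the union of the cells at distance at most $1$ from $c$.

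Let $u$ be admissible on $B$. A cell $c$ is \emph{good} if $\cE_0(u;c^*)\leq\kappa\ell^{N-1}$, and \emph{bad} otherwise. The \emph{label} $\xi(c)$ of a good cell is the sign given by Lemma \ref{lem:good} for $P=c^*$, and bad cells have label $1$. Since $\alpha<1$, good cells at distance $1$ have the same label.

A set of cells is \emph{linked} if any two of its cells are joined in it by steps of length at most $6$. A \emph{contour} $\gamma$ is a maximal linked set of bad cells. We write $|\gamma|$ for its number of cells, and $H_\gamma$ for the smallest box of cells that contains it. The sides of $H_\gamma$ have at most $6|\gamma|$ cells.
An edge is \emph{broken} if its two labels differ. A broken edge contains a bad cell, and so it belongs to exactly one contour.
Finally, $\Gamma_k$ is the union of the contours with $|\gamma|\geq k$, and $p_k=p_k(u;B)$ is its number of cells.

\begin{lemma}\label{lem:signs}
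There are functions $\chi_k\colon\Lambda\to\{\pm1\}$, for $1\leq k\leq2^J/6$, with $\chi_1=\xi$ and the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\chi_k$ changes sign exactly across the broken edges of $\Gamma_k$;
\item for each contour $\gamma\subset\Gamma_k$, the product $\chi_k\xi$ is constant on the cells at distance at most $3$ from $\gamma$;
\item $\chi_k=\chi_{k'}$ outside the boxes $H_\gamma$ with $k\leq|\gamma|<k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every elementary square of four cells has an even number of broken edges, and they all belong to the same contour. As $\Lambda$ is a box, for each contour $\gamma$ there is thus a sign function $\chi_\gamma$ that changes sign exactly across the broken edges of $\gamma$.
If $6|\gamma|<2^J$, then $\Lambda\setminus H_\gamma$ is connected, and we normalize $\chi_\gamma=1$ there.
Set $\chi_k\coloneqq\xi\prod_{|\gamma|<k}\chi_\gamma$. Then (a) and (c) are clear. The set of cells in (b) is connected and meets no other contour, which gives (b).
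\end{proof}

\subsection{Flipping the disorder}

Assign each site $z\in\Z^N$ at maximum-norm distance at most $r_0$ from $B\cap\Z^N$ to the cell that contains its projection onto $B\cap\Z^N$.
For $A\subset\Lambda$, let $\omega^A$ be obtained by applying $\iota$ to the variables assigned to the cells of $A$. Let $\cE^A$ be the corresponding energy, and set
\[
G(A)\coloneqq\min\{\cE^A(v;B):v\text{ admissible}\}.
\]
By \ref{H3}, $G(\Lambda)=G(\emptyset)$. The next lemma shows that erasing the large contours, and flipping the disorder inside them, saves almost all of their energy.

\begin{lemma}\label{lem:erase}
Let $u$ be admissible on $B$, let $k\leq2^J/6$, and set $p\coloneqq p_k$ and $A\coloneqq\{\chi_k=-1\}$.
There are a set $U\subset B$ with $|U|\leq Cp$, and a function $v_k\in BV(B)$ with $|v_k|\leq\Phi(K)$ and $v_k=\Phi(\chi_k)$ outside $U$, such that $I\coloneqq\cE_0(u;U)$ satisfies
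\[
I\geq\beta p,\qquad |Dv_k|(B)\leq I+\frac{\eta\beta p}{10},\qquad G(A)\leq\cE(u;B)-I+\frac{\eta\beta p}{10}+C\theta p .
\]
\end{lemma}

\begin{proof}
If $p=0$, then $\chi_k$ is constant and we take $U=\emptyset$. Otherwise, let $\rho(y)$ be the distance of $y\in B$ from $\Gamma_k$ in the maximum norm of $\R^N$, and write $\chi=\chi_k$.

The layer $\mathcal L\coloneqq\{\ell<\rho<2\ell\}$ lies in at most $5^Np$ cells. They are at distance $2$ from $\Gamma_k$, and so they are good. Hence $\xi$ is locally constant on $\mathcal L$, and $\int_{\mathcal L}|u-\xi|\leq5^N\alpha\ell^Np$.
By Lemma \ref{lem:signs}, $\chi$ is locally constant on $\{\rho>0\}$ and $\chi\xi$ is locally constant on $\{\rho<2\ell\}$.
By Fubini's theorem and the coarea formula, there is $t\in(\ell,3\ell/2)$ such that
\begin{equation}\label{eq:choicet}
\big|\mathcal L\cap\{0<\rho-t<|u-\xi|\}\big|+\int_{\{\rho=t\}}|u-\xi|\dd\hno\leq4\cdot5^N\alpha\,\ell^{N-1}p .
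\end{equation}
Set $U\coloneqq\{\rho<t\}$. It contains $c^*$ for every cell $c$ of $\Gamma_k$, and these sets overlap at most $3^N$ times. Thus $I\geq\beta p$.
Define $v_k\coloneqq\Phi(\chi\xi u)$ in $U$ and $v_k\coloneqq\Phi(\chi)$ outside. Its jump on $\{\rho=t\}$ is $|\Phi(u)-\Phi(\xi)|$, so the second inequality follows from \eqref{eq:choicet} and \eqref{eq:choice}.

For the third, consider
\[
\widetilde u\coloneqq\chi\xi\ \text{ in }U,\qquad
\widetilde u\coloneqq\chi\,[u,\xi]_{\rho-t}\ \text{ in }\{t\leq\rho<2\ell\},\qquad
\widetilde u\coloneqq\chi u\ \text{ in }\{\rho\geq2\ell\}.
\]
This function is admissible, since $\ell/2>K+1$.
If $\rho(y)>\ell$, then $\chi$ is constant on the cells to which the variables influencing $W(y,\cdot)$ are assigned. So $W(\omega^A,y,\chi s)=W(\omega,y,s)$ by \ref{H2} and \ref{H3}.
By \eqref{eq:glue}, \eqref{eq:choicet} and \eqref{eq:choice}, we obtain $\cE^A(\widetilde u;B\setminus U)\leq\cE(u;B\setminus U)+\eta\beta p/10$.
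Finally, \ref{H4} gives $\cE^A(\widetilde u;U)\leq\theta|U|$ and $\cE(u;U)\geq I-\theta|U|$.
\end{proof}

We now show that flipping hardly changes the minimal energy.
For $1\leq k\leq p\leq V$, let $\mathcal A(p,k)$ be the family of sets $A\subset\Lambda$ with the following property. There is a set $\Gamma$ of $p$ cells, which is a union of at most $p/k$ disjoint linked sets, such that every edge between $A$ and $\Lambda\setminus A$ has a cell in $\Gamma$.
The set $A$ of Lemma \ref{lem:erase} belongs to $\mathcal A(p_k,k)$ if $p_k>0$. Set
\[
L(p,k)\coloneqq\big(1+k^{-1/4}\log(eV/p)\big)^{1/2}.
\]

\begin{lemma}\label{lem:chain}
With probability at least $1-1/V$, for all $1\leq k\leq p\leq V$ and all $A\in\mathcal A(p,k)$,
\begin{equation}\label{eq:chain}
|G(A)-G(\emptyset)|\leq C\theta\big(p\,L(p,k)+\log^2V\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A,A'\subset\Lambda$, and condition on the variables not assigned to $A\triangle A'$. Then $G(A)$ and $G(A')$ have the same law. Changing one variable changes each of them by at most $2(2r_0+1)^N\theta$. By Theorem \ref{thm:McD},
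\begin{equation}\label{eq:subgauss}
\PP\big(|G(A)-G(A')|>t\big)\leq2\exp\Big(-\frac{t^2}{C\theta^2|A\triangle A'|}\Big),
\end{equation}
where $|A\triangle A'|$ is the number of cells.

Fix $p,k$, and write $L=L(p,k)$. Lemma \ref{lem:count} associates to each $A\in\mathcal A(p,k)$ sets $A=A_0,A_1,\dots,A_{j_*}$. The last one is $\emptyset$ or $\Lambda$, and $|A_j\triangle A_{j+1}|\leq C2^jp$. As $A$ varies, the pair $(A_j,A_{j+1})$ takes at most $e^{h_j}$ values, where
\[
h_j\coloneqq C+Cp(j+1)2^{-3j/2}L^2 .
\]
Set $t_j\coloneqq C'\theta\,(2^jp)^{1/2}(h_j+5\log V)^{1/2}$, with $C'$ large. By \eqref{eq:subgauss}, outside an event of probability $2V^{-5}$ we have $|G(A_j)-G(A_{j+1})|\leq t_j$ for all $A\in\mathcal A(p,k)$.
There are at most $V^3$ triples $(j,p,k)$, so all these bounds hold together with probability at least $1-1/V$.
Since $G(A_{j_*})=G(\emptyset)$ and $2^{j_*}\leq C\sqrt p$, we then have
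\[
|G(A)-G(\emptyset)|\leq\sum_{j<j_*}t_j\leq C\theta pL\sum_{j\geq0}(j+1)^{1/2}2^{-j/4}+C\theta p^{3/4}(\log V)^{1/2}.
\]
We conclude because $p^{3/4}(\log V)^{1/2}\leq p+\log^2V$.
\end{proof}

We call the cube $B$ \emph{typical} if \eqref{eq:chain} holds for all $p$, $k$ and $A$.

\begin{proposition}\label{prop:peierls}
Let $\theta$ be sufficiently small, and let $B$ be typical. For every admissible $u$ and every $k\leq2^J/6$,
\begin{equation}\label{eq:peierls}
p_k(u;B)\leq C\big(X(u;B)+\log^2V\big)+eV\exp(-k^{1/4}/\theta).
\end{equation}
If moreover $k\geq\log^4(eV)$, then
\begin{equation}\label{eq:peierls2}
|Dv_k|(B)\leq(1+\eta)\big(X(u;B)+\log^2V\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $p=p_k$ and $X=X(u;B)$. If $p\leq eV\exp(-k^{1/4}/\theta)$, then \eqref{eq:peierls} holds. If in addition $k\geq\log^4(eV)$, then $p=0$ and $v_k$ is constant.

Otherwise $L(p,k)^2\leq1+1/\theta$, and Lemmas \ref{lem:erase} and \ref{lem:chain} give
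\[
G(\emptyset)\leq\cE(u;B)-I+\frac{\eta\beta p}{10}+C\sqrt\theta\,p+C\theta\log^2V .
\]
Since $\beta p\leq I$, for small $\theta$ this yields $(1-\eta/5)I\leq X+\log^2V$. Both claims follow, because $p\leq I/\beta$ and $|Dv_k|(B)\leq(1+\eta/10)I$.
\end{proof}

\section{Compactness}

We first show that a sequence with excess of surface order has a macroscopic sign. We then construct the pure phases, and finally prove Theorem \ref{thm:compactness}.

\begin{proposition}\label{prop:coarse}
If $\theta$ is sufficiently small, the following holds almost surely.
Let $Q'$ be an open cube centered at the origin, let $R_n\to\infty$, and let $u_0$ be a local minimizer. Let $u_n$ be admissible functions, equal to $u_0$ outside $R_nQ'$, such that
\[
x_n\coloneqq R_n^{1-N}\big[\cE(u_n;R_nQ')-\cE(u_0;R_nQ')\big]
\]
is bounded. Then there are a subsequence and $\chi\in BV(Q';\{\pm1\})$ such that
\begin{gather}
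\sigma_0\Per(\{\chi=1\};Q')\leq(1+\eta)\liminf_nx_n+C_{Q'},\label{eq:per}\\
\lim_{m\to\infty}\limsup_n\int_{Q'}\Big(\fint_{\lfloor R_nx\rfloor+mQ}|u_n(y)-\chi(x)|\dd y-\eta\Big)_+\dd x=0.\label{eq:link}
\end{gather}
The constant $C_{Q'}$ does not depend on the sequence.
\end{proposition}

\begin{proof}
\step{Step 0: The setup.}
Consider the cubes $[-2^{J-1}\ell,2^{J-1}\ell)^N$. By the Borel--Cantelli lemma, almost surely they are typical for all large $J$. By the ergodic theorem, almost surely and for every $j$, the proportion of their dyadic subcubes of level $j$ that are not typical has a limit at most $2^{-jN}$ as $J\to\infty$. We work on this event.

Let $B_n$ be the smallest of these cubes that contains $2R_nQ'$, and let $V_n$ be its number of cells. By \eqref{eq:excess1},
\[
X(u_n;B_n)\leq(x_n+C)R_n^{N-1}.
\]
Set $k_n\coloneqq\lceil\log^4(eV_n)\rceil$. We write $\chi^n_k$ and $v^n_k$ for the functions associated with $u_n$ in $B_n$, and $\chi^n\coloneqq\chi^n_{k_n}$.

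\step{Step 1: The large contours.}
By \eqref{eq:peierls2}, the functions $v^n_{k_n}(R_n\cdot)$ are bounded in $BV(2Q')$. By \eqref{eq:peierls}, they equal $\frac{\sigma_0}2\chi^n(R_n\cdot)$ outside a set of measure $O(1/R_n)$. Hence, along a subsequence, $\chi^n(R_n\cdot)\to\chi$ in $L^1(2Q')$. Estimate \eqref{eq:per} follows from the lower semicontinuity of the total variation.

\step{Step 2: The small contours.}
Set $\Sigma_k\coloneqq\sum_{i\geq k}i^{N-1}\exp(-i^{1/4}/\theta)$. Note that $\Sigma_k\to0$ as $k\to\infty$, and that $\Sigma_1\to0$ as $\theta\to0$.
There are at most $p_i/i$ contours with $i$ cells. So, in a typical cube $B$ of level $J$ and for $k'\leq2^J/6$, inequality \eqref{eq:peierls} gives
\begin{equation}\label{eq:hulls}
\sum_{k\leq|\gamma|<k'}|H_\gamma|\leq C\sum_{i=k}^{k'-1}i^{N-1}p_i\leq C\Sigma_k|B|+C(k')^N\big(X(u;B)+\log^2V\big),
\end{equation}
where $|H_\gamma|$ is the Lebesgue measure. Fix $k\geq2$. With $B=B_n$ and $k'=k_n$, Lemma \ref{lem:signs}(c) yields
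\begin{equation}\label{eq:medium}
\limsup_n\fint_{B_n}|\chi^n_k-\chi^n|\dd y\leq C\Sigma_k .
\end{equation}

Now fix $j$ with $2^j\geq6k$, and divide $B_n$ into cubes $B'$ of level $j$ and side $m_0=2^j\ell$.
Outside a layer of width $Ck$ along $\partial B'$, the bad cells and the boxes $H_\gamma$ with $|\gamma|<k$ are the same whether they are computed in $B_n$ or in $B'$.
On a good cell outside these boxes we have $\chi^n_k=\xi$, and the average of $|u_n-\xi|$ is at most $\alpha\leq\eta/2$.
If $B'$ is typical, we apply \eqref{eq:peierls} and \eqref{eq:hulls} in $B'$ and obtain
\[
\int_{B'}|u_n-\chi^n_k|\dd y\leq\Big(\frac\eta2+C\Sigma_1\Big)|B'|+Ck^N\big(X(u_n;B')+m_0^{N-1}\big).
\]
We take $\theta$ so small that $C\Sigma_1\leq\eta/2$. Let $f_n$ be the function equal to $\big(\fint_{B'}|u_n-\chi^n|-\eta\big)_+$ on each $B'$. We sum over $B'$, using \eqref{eq:excess2}, \eqref{eq:medium} and Step 0, and find
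\begin{equation}\label{eq:fn}
\limsup_n\fint_{B_n}f_n\dd y\leq C\big(\Sigma_k+k^N/m_0+2^{-jN}\big).
\end{equation}

\step{Step 3: Conclusion.}
A cube $U\subset B_n$ of side $m\geq m_0$ is a union of cubes $B'$, up to a set of measure $Cm_0m^{N-1}$. Therefore
\[
\fint_U|u_n-\chi^n|\dd y\leq\eta+\fint_Uf_n\dd y+C\frac{m_0}m .
\]
We take $U=\lfloor R_nx\rfloor+mQ$ and integrate over $x\in Q'$. Since $\chi^n(R_n\cdot)\to\chi$ in $L^1$, replacing $\chi^n(y)$ by $\chi(x)$ produces an error that vanishes as $n\to\infty$. So the $\limsup$ in \eqref{eq:link} is at most a constant times the right-hand side of \eqref{eq:fn}, plus $Cm_0/m$. We let $m\to\infty$, then $j\to\infty$, and then $k\to\infty$.
\end{proof}

To pass to the limit in states, we regard $(W,u)$ as a point of the Polish space
\[
L^1_{\rm loc}\big(\R^N;C([-K,K])\big)\times L^1_{\rm loc}\big(\R^N;[-K,K]\big).
\]
On the closed subset where \ref{H4} holds, $\cE(u;Q)$ is lower semicontinuous and bounded below.
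The law of $W$ is ergodic, since $W$ is a factor of $\omega$.
Any invariant law on this space with the correct first marginal and finite mean energy defines a state: it suffices to draw $\omega$ from its conditional law given $W$.

\begin{proof}[Proof of Theorem \ref{thm:phases}]
\step{Step 1: Basic properties of ground states.}
By Rellich's theorem, the laws of states with bounded mean energy are tight. Hence a ground state exists.
If we condition a ground state on an invariant event of positive probability, the law of $W$ does not change, by ergodicity. Both the event and its complement then have mean energy at least $\bar e$, so the result is again a ground state.
If $u$ and $v$ are jointly stationary ground states, then so are $u\wedge v$ and $u\vee v$, because
\[
e(u\wedge v)+e(u\vee v)=e(u)+e(v).
\]
Countably many states can always be made jointly stationary, by taking them conditionally independent given $W$.

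A ground state $u$ is almost surely a local minimizer. Indeed, fix an integer $m$ and $\varphi\in C_c^\infty((0,m)^N)$. On each cube $mz+(0,m)^N$, replace $u$ by the truncation at $\pm K$ of $u+\varphi(\cdot-mz)$, whenever this lowers the energy in that cube. Translate the resulting pair by an independent uniform vector in $\{0,\dots,m-1\}^N$. We obtain a state, whose mean energy is less than $\bar e$ unless the replacement almost surely never occurs. The claim follows by stationarity, using for each $m$ a countable set of functions $\varphi$ dense in $H^1_0$.

\step{Step 2: Ground states have a sign.}
Let $u$ be a ground state, and apply Proposition \ref{prop:coarse} with $u_n=u_0=u$. By \eqref{eq:link} and Theorem \ref{thm:ergodic},
\[
|\{\chi=1\}|\,\big(\av|u-1|-\eta\big)+|\{\chi=-1\}|\,\big(\av|u+1|-\eta\big)\leq0 .
\]
So, almost surely, either $\av|u-1|\leq\eta$ or $\av|u+1|\leq\eta$. In the first case $\av(u)\geq1-\eta$, and in the second $\av(u)\leq-1+\eta$.
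We call $u$ \emph{positive} if $\av(u)>0$ almost surely, and \emph{negative} if $\av(u)<0$ almost surely.
By conditioning, there is a ground state of one of the two kinds. By \ref{H3}, there are ground states of both kinds.
If $u$ and $v$ are positive, then $\av|u\wedge v-1|\leq2\eta<1$, so $u\wedge v$ is positive. Likewise, the maximum of two negative ground states is negative.

\step{Step 3: The innermost ground states.}
Take jointly stationary positive ground states $u_i$ such that $\langle u_i\rangle$ tends to the infimum of $\langle u\rangle$ over all positive ground states. The fields $u_1\wedge\dots\wedge u_n$ are positive ground states. Their decreasing limit $u^+$ is a ground state by lower semicontinuity, and $\av(u^+)\geq1-\eta$ by monotone convergence. So $u^+$ is positive and attains the infimum.

Let $u$ be a positive ground state, jointly stationary with $u^+$. Then $u\wedge u^+$ is a positive ground state, so $\langle u\wedge u^+\rangle\geq\langle u^+\rangle$, that is, $u\geq u^+$.
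In particular, two conditionally independent copies of $u^+$ coincide. Hence $u^+$ is a measurable function of $W$.

The class of negative ground states $u\leq u^+$ is not empty, since it contains $v\wedge u^+$ for every negative $v$. It is stable under maxima. The same argument gives a largest element $u^-$ of this class, which is a measurable function of $W$.

Properties (i) and (ii) follow from Steps 1 and 2. For (iii), condition $u$ on the events $\{\av(u)>0\}$ and $\{\av(u)<0\}$. On the first $u\geq u^+$, and on the second $u\leq u^-$.
\end{proof}

From now on we write $\widehat u=(u\wedge u^+)\vee u^-$ also in the variable $y$. At each point, $(u\wedge u^-,\widehat u,u\vee u^+)$ is the increasing rearrangement of $(u,u^-,u^+)$. Therefore
\[
e(u\wedge u^-)+e(\widehat u)+e(u\vee u^+)=e(u)+e(u^-)+e(u^+)\qquad\text{a.e.}
\]
If $u$ is admissible and $u-u^+\in H^1_0(U)$, then $u\wedge u^-$ and $u\vee u^+$ are competitors in $U$ for $u^-$ and $u^+$, respectively. Hence
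\begin{equation}\label{eq:clamp}
\cE(\widehat u;U)\leq\cE(u;U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
\step{Step 1: Reductions.}
Set $R_n\coloneqq1/\e_n$ and pass to the variable $y$. By \ref{H5} we may truncate $u_n$ at $\pm K$. By Lemma \ref{lem:glue}(a) and (c), we may glue it to $u^+$ in a layer of width $2K$ along $\partial(R_n\Omega)$, at a cost of at most $CR_n^{N-1}$. By \eqref{eq:clamp}, we may then replace it by $\widehat u_n$. None of these operations affects the convergence in Definition \ref{def:conv}.
So we assume that $u^-\leq u_n\leq u^+$, and that $u_n=u^+$ outside $R_n\Omega$.

Apply Proposition \ref{prop:coarse} with $u_0=u^+$ and $Q'\supset\overline\Omega$, and set $Q'_\pm\coloneqq\{\chi=\pm1\}$. We claim that, along a subsequence,
\begin{equation}\label{eq:claim}
\int_{Q'_\pm}|u_n-u^\pm|(R_nx)\dd x\to0 .
\end{equation}
Since $u_n=u^+$ outside $R_n\Omega$, this implies that $E\coloneqq Q'_-$ is contained in $\Omega$ up to a null set, and that $u_n\to E$. By \eqref{eq:per}, $E$ has finite perimeter.

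\step{Step 2: Local limits are ground states.}
For each sign with $|Q'_\pm|>0$, let $\pi_n^\pm$ be the law of the translate of $(W,u^-,u^+,u_n)$ by $\lfloor R_nx\rfloor$, where $x$ is uniformly distributed in $Q'_\pm$ and $\omega$ is fixed.
We apply Theorem \ref{thm:ergodic} to a countable convergence determining family of functions. It shows that, for almost every $\omega$, the marginal of the first three components converges to the law of $(W,u^-,u^+)$. It also gives
\[
\sum_\pm|Q'_\pm|\int\cE(u;Q)\dd\pi_n^\pm=\int_{Q'}\cE\big(u_n;\lfloor R_nx\rfloor+Q\big)\dd x\to\bar e\,|Q'| ,
\]
because the energies of $u_n$ and $u^+$ differ by $O(R_n^{N-1})$. For the same reason, the mean energy on every fixed cube is bounded.
So the laws $\pi_n^\pm$ are tight, and they converge along a subsequence to laws $\pi^\pm$.
These are translation invariant, by the continuity of translations of $\ca_{Q'_\pm}$ in $L^1$. Hence they define states with $u^-\leq u\leq u^+$.
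Each has mean energy at least $\bar e$, while by lower semicontinuity their weighted average has mean energy at most $\bar e$. Therefore both are ground states.

\step{Step 3: Identification.}
By \eqref{eq:link}, the mean of $\big(\fint_{mQ}|u\mp1|-\eta\big)_+$ under $\pi^\pm$ tends to $0$ as $m\to\infty$. Thus $\av|u\mp1|\leq\eta$ almost surely under $\pi^\pm$. By Theorem \ref{thm:phases}(iii), $u=u^\pm$ almost surely under $\pi^\pm$.
It follows that the mean of $\int_Q|u-u^\pm|$ under $\pi^\pm_n$ tends to $0$. By the continuity of translations once more, this is \eqref{eq:claim}.
\end{proof}

\section{Liminf inequality}

In this section and in the next one we set
\[
h\coloneqq e(u^-)-e(u^+),\qquad w\coloneqq1+|\nabla u^-|^2+|\nabla u^+|^2 .
\]
By Lemma \ref{lem:glue}(c), the integrals of $|h|$ and $w$ over unit cubes are bounded by $C$. By Theorem \ref{thm:ergodic}, the functions $w(R\,\cdot)$ converge weakly in $L^1_{\rm loc}$. In particular, they are locally equi-integrable along every sequence $R\to\infty$.

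\subsection{The bulk term}

The two phases have the same mean energy. We need the stronger fact that they have the same energy up to surface order.

\begin{lemma}\label{lem:null}
Almost surely, for every $\varphi\in C^2_c(\R^N)$,
\[
\lim_{R\to\infty}R^{1-N}\int\varphi(y/R)\,h(y)\dd y=0 .
\]
\end{lemma}

\begin{proof}
Set $H_z\coloneqq\int_{z+Q}h$, and let $U$ be the interior of a finite union of unit lattice cubes. Both $u^-$ and $u^+$ are local minimizers. So, by Lemma \ref{lem:glue}(a) and (c), $|\int_Uh|$ is at most $C$ times the number of boundary faces of $U$. By the discrete coarea formula,
\[
\Big|\sum_zf_zH_z\Big|\leq C\sum_z\sum_{i=1}^N|f_{z+e_i}-f_z|
\]
for every finitely supported $(f_z)_z$.
Given $f\in L^1(\PP)$, we take $f_z=f(\tau_z\omega)\ca_{mQ}(z)$. We take expectations, divide by $m^N$, and let $m\to\infty$, to get
\[
|\E[fH_0]|\leq C\sum_i\E|f\circ\tau_{e_i}-f| .
\]
By the Hahn--Banach theorem, there are $\psi_i\in L^\infty(\PP)$ with $\E[fH_0]=\sum_i\E[\psi_i(f\circ\tau_{e_i}-f)]$ for all $f$. This means that $H_0=\sum_i(\psi_i\circ\tau_{-e_i}-\psi_i)$.

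Now expand $\varphi(y/R)$ to first order on each unit cube, and sum by parts. We obtain
\[
\int\varphi(y/R)h(y)\dd y=\frac1R\sum_z\nabla\varphi(z/R)\cdot\Psi(\tau_z\omega)+O(R^{N-2}),
\]
where $\Psi\coloneqq(\psi_i)_i+\int_Qy\,h(y)\dd y$ is bounded. By Theorem \ref{thm:ergodic}, the right-hand side divided by $R^{N-1}$ tends to $\E\Psi\cdot\int\nabla\varphi=0$.
\end{proof}

\subsection{The surface tension}

Fix $a_0>0$ and a Lipschitz function $\zeta\colon\R\to[0,1]$, equal to $0$ on $(-\infty,-a_0]$ and to $1$ on $[a_0,\infty)$, such that $q\coloneqq2\zeta-1$ satisfies
\begin{equation}\label{eq:profile}
\int_\R\big[W_0(q)+(q')^2\big]\dd t\leq(1+\eta/2)\sigma_0 .
\end{equation}
For $\nu\in\cD$ and $t\in\R$, set $g_t\coloneqq u^-+\zeta(y\cdot\nu-t)(u^+-u^-)$. For a bounded open set $U$, define
\begin{gather*}
\cM_t(U)\coloneqq\bI(g_t;U)-\cE(u^-;U\cap\{y\cdot\nu<t\})-\cE(u^+;U\cap\{y\cdot\nu>t\}),\\
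\cM(U)\coloneqq\int_\R\cM_t(U)\dd t .
\end{gather*}
These quantities have the following properties.

First, $\cM_t(U)=0$ if $U$ does not meet the slab $\{|y\cdot\nu-t|\leq a_0\}$, because $u^\pm$ are local minimizers.
Second, let $U_j\subset U$ be finitely many disjoint open sets. Extending their minimizers by $g_t$, we get
\begin{equation}\label{eq:subadd}
\cM_t(U)\leq\sum_j\cM_t(U_j)+C\int_{(U\setminus\bigcup_jU_j)\cap\{|y\cdot\nu-t|\leq a_0\}}w\dd y .
\end{equation}
Third, if $U$ is convex, then
\begin{equation}\label{eq:Mbound}
|\cM_t(U)|\leq C(1+\diam U)^{N-1},\qquad\int_\R|\cM_t(U)|\dd t\leq C(1+\diam U)^N .
\end{equation}
Here the upper bound on $\cM_t(U)$ is \eqref{eq:subadd} with no sets $U_j$. The lower bound follows from Lemma \ref{lem:glue}(a), applied with $v=u^\pm$ in the two convex sets $U\cap\{\pm(y\cdot\nu-t)>0\}$.

An integer translation shifts the parameter $t$, so $\cM$ is covariant. It is subadditive by \eqref{eq:subadd}. Every box with integer vertices tiles a cube, so \eqref{eq:Mbound} shows that
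\begin{equation}\label{eq:sigma1}
\sigma_1(\nu)\coloneqq\inf\Big\{\frac{\E\cM(U)}{|U|}:U\text{ an open box with integer vertices}\Big\}
\end{equation}
is bounded, uniformly in $\nu\in\cD$. Thus Theorem \ref{thm:AK} applies. For $\nu\in\mathbb S^{N-1}$ we define
\begin{equation}\label{eq:sigma}
\sigma(\nu)\coloneqq\lim_{\delta\to0}\ \sup\{\sigma_1(\nu'):\nu'\in\cD,\ |\nu'-\nu|<\delta\}.
\end{equation}
This function is bounded and upper semicontinuous, and $\sigma\geq\sigma_1$ on $\cD$.

\begin{lemma}\label{lem:cell}
Almost surely, for every $\nu\in\cD$, every ball $U$ and every bounded continuous function $\varrho\colon\R\to[0,\infty)$,
\begin{equation}\label{eq:cell}
\lim_{R\to\infty}R^{-N}\int_\R\varrho(t/R)\cM_t(RU)\dd t=\sigma_1(\nu)\int_U\varrho(x\cdot\nu)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:subadd}, $\cM(U)\leq\cM(U')+C\int_{U\setminus U'}w$ whenever $U'\subset U$. Comparing a cube with smaller and larger rational cubes, we deduce from Theorem \ref{thm:AK} that $R^{-N}\cM(RU)\to\sigma_1(\nu)|U|$ for every open cube $U$ with sides parallel to the axes.

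Now let $U$ be any bounded open set. Take finitely many disjoint such cubes $U_j\subset U$, with centers $x_j$ and diameters at most $\delta$, that cover $U$ up to a set of measure $\delta$. Multiply \eqref{eq:subadd}, written for $RU$ and $RU_j$, by $\varrho(t/R)$, and integrate in $t$.
In the $j$-th term we may replace $\varrho(t/R)$ by $\varrho(x_j\cdot\nu)$. By \eqref{eq:Mbound}, the total error is $o_\delta(1)R^N$ for large $R$. The remainder in \eqref{eq:subadd} contributes at most $C\|\varrho\|_\infty\delta R^N$ for large $R$.
Letting $R\to\infty$ and then $\delta\to0$, we find that the upper limit in \eqref{eq:cell} is at most the right-hand side.

For the lower limit we may assume that $\varrho\leq1$. Let $U$ be a ball, and let $U'\supset\overline U$ be a cube. By \eqref{eq:subadd},
\[
\cM(RU')\leq\int\varrho(t/R)\cM_t(RU)\dd t+\int\big(1-\varrho(t/R)\big)\cM_t(RU)\dd t+\cM\big(R(U'\setminus\overline U)\big).
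\]
We know the limit of the left-hand side, and we apply the upper bound to the last two terms.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(i)]
\step{Step 0: The setup.}
We may assume that $\cF_{\e_n}(u_n)$ converges to a finite limit. By Theorem \ref{thm:compactness}, $E$ has finite perimeter.
Set $R\coloneqq1/\e_n$, pass to the variable $y$, and extend $u_n$ by $u^+$. By \ref{H5} and \eqref{eq:clamp}, we may assume that $u^-\leq u_n\leq u^+$. Consider the signed measures
\[
\mu_n\coloneqq R\,\big[e(u_n)-e(u^+)\big](Rx)\dd x .
\]
They are supported in $\overline\Omega$, and $\mu_n(\R^N)=\cF_{\e_n}(u_n)$.
Since $u_n\to E$ and $w(R\,\cdot)$ is equi-integrable,
\begin{equation}\label{eq:weighted}
\int_E\big(|u_n-u^-|\,w\big)(Rx)\dd x+\int_{\R^N\setminus E}\big(|u_n-u^+|\,w\big)(Rx)\dd x\to0 .
\end{equation}

\step{Step 1: The limit is a measure.}
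Let $\varphi\in C_c^\infty(\R^N)$ be non-negative. Apply Lemma \ref{lem:glue}(b) to $\varphi(\cdot/R)$ with $v=u^+$. Since $u^+$ is a local minimizer,
\[
\int\varphi\dd\mu_n\geq-C\int\big(|u_n-u^+|\,w\big)(Rx)\sup_{\mathbb B_{2K/R}(x)}|\nabla\varphi|\dd x .
\]
In particular, $\int\varphi\dd\mu_n\geq-C\|\nabla\varphi\|_\infty$ if $\varphi$ is supported in a fixed ball. Since the total masses are bounded, adding a fixed cut-off function shows that $\mu_n$ is bounded in the dual of $C^1$. So a subsequence converges to a distribution $\mu$ supported in $\overline\Omega$.
By \eqref{eq:weighted} we get the first of the inequalities
\begin{equation}\label{eq:twobounds}
\mu(\varphi)\geq-C\int_E|\nabla\varphi|\dd x,\qquad\mu(\varphi)\geq-C\int_{\R^N\setminus E}|\nabla\varphi|\dd x .
\end{equation}
The second follows in the same way with $v=u^-$, thanks to Lemma \ref{lem:null}.

Let $\psi_j$ be mollifications of $\ca_E$. Apply the first inequality to $\varphi(1-\psi_j)$ and the second to $\varphi\psi_j$. Their sum is
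\[
\mu(\varphi)\geq-C\int\varphi|\nabla\psi_j|\dd x-C\int|\nabla\varphi|\,|\psi_j-\ca_E|\dd x .
\]
As $j\to\infty$, we find that $\mu+C|D\ca_E|$ is a non-negative distribution. Thus $\mu$ is a Radon measure, and its singular part with respect to $|D\ca_E|$ is non-negative.
Since $\mu(\R^N)=\lim_n\cF_{\e_n}(u_n)$, it remains to show that the density $f\coloneqq\mathrm d\mu/\mathrm d|D\ca_E|$ satisfies $f\geq\sigma(\nu_E)$ almost everywhere.

\step{Step 2: Blow-up.}
Let $x_0\in\partial^*E$ be a point where $\mu(\mathbb B_r(x_0))/|D\ca_E|(\mathbb B_r(x_0))\to f(x_0)$. Fix $\delta\in(0,1)$, and $\nu\in\cD$ with $|\nu-\nu_E(x_0)|<\delta$.
Let $\phi$ be a smooth non-increasing function, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Set $\varphi(x)\coloneqq\phi(|x-x_0|/r)$ and $c_\phi\coloneqq\int_{\R^{N-1}}\phi(|x'|)\dd x'$.
The sets $U_\lambda\coloneqq\{\varphi>\lambda\}$, for $\lambda\in(0,1)$, are balls. Hence, as $r\to0$,
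\begin{equation}\label{eq:lhs}
\mu(\varphi)=\int_0^1\mu(U_\lambda)\dd\lambda=\big(c_\phi f(x_0)+o(1)\big)r^{N-1}.
\end{equation}

Let $\varrho$ be a smooth probability density supported in $\{|s-x_0\cdot\nu|<\delta r\}$. Apply Lemma \ref{lem:glue}(b) to $\varphi(\cdot/R)$ with $v=g_{Rs}$, and integrate with respect to $\varrho(s)\dd s$. We have $1+|\nabla g_t|^2\leq Cw$, and
\[
\bI(g_t;U)-\cE(u^+;U)=\cM_t(U)+\int_{U\cap\{y\cdot\nu<t\}}h\dd y .
\]
Therefore
\begin{align*}
\int\varphi\dd\mu_n\geq{}&R^{-N}\int_0^1\!\!\int_\R\varrho(t/R)\cM_t(RU_\lambda)\dd t\dd\lambda+R^{1-N}\int\widetilde\varphi(y/R)h(y)\dd y\\
&-\frac Cr\int_\R\varrho(s)\int_{\mathbb B_{2r}(x_0)}\big(|u_n-g_{Rs}|\,w\big)(Rx)\dd x\dd s
\end{align*}
for large $n$, where $\widetilde\varphi(x)\coloneqq\varphi(x)\int_{x\cdot\nu}^\infty\varrho$ is smooth.

Let $n\to\infty$. By Lemma \ref{lem:cell}, \eqref{eq:Mbound} and dominated convergence, the first term tends to
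\[
\sigma_1(\nu)\int\varphi(x)\varrho(x\cdot\nu)\dd x=\big(c_\phi\sigma_1(\nu)+O(\delta)\big)r^{N-1}.
\]
The second term tends to $0$ by Lemma \ref{lem:null}.
For the third, let $\Pi\coloneqq\{(x-x_0)\cdot\nu_E(x_0)<0\}$. In $\mathbb B_{2r}(x_0)$, outside a slab of width $C\delta r$, the function $g_{Rs}(R\,\cdot)$ equals $u^-(R\,\cdot)$ on $\Pi$ and $u^+(R\,\cdot)$ off $\Pi$. By \eqref{eq:weighted} and the weak convergence of $w(R\,\cdot)$, the third term is in the limit at most
\[
\frac Cr\Big(|(E\triangle\Pi)\cap\mathbb B_{2r}(x_0)|+\delta r^N\Big)=C\big(\delta+o(1)\big)r^{N-1}
\]
in absolute value. We compare with \eqref{eq:lhs} and let $r\to0$. This gives $f(x_0)\geq\sigma_1(\nu)-C\delta$. Taking the supremum over $\nu$ and letting $\delta\to0$, we conclude that $f(x_0)\geq\sigma(\nu_E(x_0))$.
\end{proof}

\section{Limsup inequality}

In this section we construct the recovery sequence, and then complete the proofs of Theorem \ref{thm:gamma} and Corollary \ref{cor:wulff}.

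\begin{proof}[Proof of Theorem \ref{thm:gamma}(ii)]
\step{Step 0: Reduction to polyhedra.}
We have $d_\e(u,E)\leq d_\e(u,P)+2K|E\triangle P|$ for all sets $E,P\subset\Omega$. By Proposition \ref{prop:poly} and a diagonal argument, it suffices to prove the following. Given a polyhedron $P\Subset\Omega$ with normals in $\cD$, and $\delta>0$, there are functions $u_\e$ with
\begin{equation}\label{eq:goal}
\limsup_{\e\to0}d_\e(u_\e,P)\leq C\delta,\qquad\limsup_{\e\to0}\cF_\e(u_\e)\leq\int_{\partial P}\sigma_1(\nu_P)\dd\hno+C\delta ,
\end{equation}
where $C$ may depend on $P$.

\step{Step 1: A family of competitors.}
By Vitali's covering theorem, there are finitely many balls $U_j\Subset\Omega$, with disjoint closures, centers $x_j\in\partial P$ and radii less than $\delta$, with two properties. First, $P$ coincides with a half-space $\{(x-x_j)\cdot\nu_j<0\}$ in a neighborhood of $\overline U_j$. Second, slightly smaller concentric balls cover $\partial P$ up to a set of $\hno$-measure less than $\delta$. Note that $\sum_j|U_j|\leq C\delta$.

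Let $\delta'\in(0,\delta)$ be small compared with all these data, let $|x'|<\delta'$, and set $R\coloneqq1/\e$. Let $d$ be the signed distance from the boundary of $R(P+x')$, negative inside. For large $R$, the function
\[
u^-+\zeta(d)(u^+-u^-)
\]
equals $u^+$ outside a compact subset of $R\Omega$. In $RU_j$ it equals $g_{t_j}$ for the direction $\nu_j$, where $t_j\coloneqq R(x_j+x')\cdot\nu_j$. We replace it in each $RU_j$ by a minimizer for $\bI(g_{t_j};RU_j)$, and call the result $u_{R,x'}$.

Outside the balls, $u_{R,x'}$ differs from a pure phase only where $|d|<a_0$. For large $R$, and uniformly in $x'$, this part of the layer meets at most $C\delta R^{N-1}$ unit lattice cubes. Hence, writing $\cM^j$ for the cell energy in the direction $\nu_j$,
\begin{equation}\label{eq:upper}
\cE(u_{R,x'};R\Omega)-\cE(u^+;R\Omega)\leq\int_{R(P+x')}h\dd y+\sum_j\cM^j_{t_j}(RU_j)+C\delta R^{N-1}.
\end{equation}
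Moreover, $d_\e(u_{R,x'}(R\,\cdot),P)\leq C\delta$ for large $R$.

\step{Step 2: Averaging.}
We divide \eqref{eq:upper} by $R^{N-1}$, and average over $x'$ with a smooth probability density supported in $\mathbb B_{\delta'}(0)$.
The first term on the right becomes $R^{1-N}\int\varphi(y/R)h\dd y$, where $\varphi$ is a mollification of $\ca_P$. It tends to $0$ by Lemma \ref{lem:null}.
Let $\varrho_j$ be the density of $(x_j+x')\cdot\nu_j$. By Lemma \ref{lem:cell}, the sum tends to
\[
\sum_j\sigma_1(\nu_j)\int_{U_j}\varrho_j(x\cdot\nu_j)\dd x .
\]
If $\delta'$ is small, this differs from $\int_{\partial P}\sigma_1(\nu_P)\dd\hno$ by at most $C\delta$.
For each $R$ we choose $x'$ at which the right-hand side of \eqref{eq:upper} does not exceed its average. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:gamma}]
\step{Step 1: The upper bound on $\sigma$.}
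Use $g_t$ as a competitor in the unit cube, and substitute $\lambda=y\cdot\nu-t$. By \eqref{eq:sigma1},
\[
\sigma_1(\nu)\leq\int_{-a_0}^{a_0}\Big[\big\langle W(\cdot,u_\lambda)+|\zeta'(\lambda)(u^+-u^-)\nu+\nabla u_\lambda|^2\big\rangle-\bar e\Big]\dd\lambda ,
\]
where $u_\lambda\coloneqq u^-+\zeta(\lambda)(u^+-u^-)$.
Comparison with the constant state $1$ gives $|\bar e|\leq\theta$ and $\langle|\nabla u^\pm|^2\rangle\leq2\theta$.
The definition of $u^\pm$ does not involve $\eta$, and Theorem \ref{thm:phases}(ii) holds with any accuracy once $\theta$ is small. So $\langle|u^\pm\mp1|\rangle\to0$ as $\theta\to0$, uniformly over all potentials satisfying the assumptions.
Therefore the right-hand side converges to the integral in \eqref{eq:profile}, uniformly in $\nu$ and in the potential. After reducing $\theta_0$, we get $\sigma\leq(1+\eta)\sigma_0$.

\step{Step 2: The lower bound on $\sigma$.}
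Fix $\Omega$ and $Q'\supset\overline\Omega$. Given $E\subset\Omega$ of finite perimeter, apply Proposition \ref{prop:coarse} to a recovery sequence, truncated between $u^-$ and $u^+$. By \eqref{eq:claim}, $\{\chi=-1\}=E$. So \eqref{eq:per} gives
\[
\sigma_0\Per(E)\leq(1+\eta)\cF_0(E)+C_{Q'} .
\]
Let $E$ be the union of $k$ disjoint thin cylinders with axis $\nu$ and a fixed cross-section. Let their thickness tend to $0$, divide by $k$, and let $k\to\infty$. We obtain $2\sigma_0\leq(1+\eta)(\sigma(\nu)+\sigma(-\nu))$. Together with Step 1, this proves \eqref{eq:sigmabounds}.

\step{Step 3: Convexity.}
By (i), (ii) and a diagonal argument, $\cF_0$ is lower semicontinuous for the convergence in measure.
Let $\nu_1,\nu_2\in\R^N$ be linearly independent. Approximate a flat face orthogonal to $\nu_1+\nu_2$ by a fine saw-tooth, whose faces are orthogonal to $\nu_1$ and $\nu_2$. Lower semicontinuity gives $\sigma(\nu_1+\nu_2)\leq\sigma(\nu_1)+\sigma(\nu_2)$ for the one-homogeneous extension of $\sigma$. For parallel vectors the inequality holds because $\sigma>0$.
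\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wulff}]
If $u_\e\to E$, then $\int_\Omega(u_\e^+-\widehat u_\e)\to|E|\langle u^+-u^-\rangle$ by Theorem \ref{thm:ergodic}.
So limits of functions satisfying the constraint have $|E|\geq m_*$, and recovery sequences for sets with $|E|>m_*$ satisfy the constraint for small $\e$. In particular, minimizers exist for small $\e$, by the direct method, and their energies are bounded.
A set with $|E|=m_*$ can be enlarged by adding a small ball, at an arbitrarily small cost in $\cF_0$.
The first claim now follows from Theorems \ref{thm:compactness} and \ref{thm:gamma}. The second follows from the Wulff theorem, which states that the translates of $E_\sigma$ are the only minimizers of $\cF_0$ among the subsets of $\R^N$ of volume $m_*$ \cite{FM91}, and from scaling.
\end{proof}

\appendix
\section{Auxiliary results}

We prove the counting lemma used for Lemma \ref{lem:chain}. It extends the coarse graining of \cite{FFS} from one contour to a family of contours. This is where the assumption $N\geq3$ enters. In this appendix $|\cdot|$ denotes cardinality, and the constants depend only on $N$.

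For $A\subset\Lambda$ and $0\leq j\leq J$, let $A_j$ be the union of the dyadic blocks of side $2^j$ of which more than half lies in $A$. Thus $A_0=A$ and $A_J\in\{\emptyset,\Lambda\}$.

\begin{lemma}\label{lem:count}
Let $1\leq k\leq p\leq V$. There is $j_*\leq J$, with $2^{j_*}\leq C\sqrt p$, such that for all $A\in\mathcal A(p,k)$ we have
\[
A_{j_*}\in\{\emptyset,\Lambda\},\qquad|A_j\triangle A_{j+1}|\leq C2^jp\quad\text{for }j<j_* .
\]
Moreover, for each $j$, the number of sets $A_j$ with $A\in\mathcal A(p,k)$ is at most
\[
2\exp\big(Cp(j+1)2^{-3j/2}L(p,k)^2\big).
\]
\end{lemma}

\begin{proof}
\step{Step 1: Geometry.}
There are at most $2Np$ edges between $A$ and its complement.
Let $P$ be a box with sides between $2^j$ and $2^{j+1}$. By the discrete Poincar\'e inequality, $\min\{|P\cap A|,|P\setminus A|\}$ is at most $C2^j$ times the number of these edges in $P$.
Summing over the dyadic blocks gives $|A\triangle A_j|\leq C2^jp$, and hence the bound on $|A_j\triangle A_{j+1}|$.

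Call two blocks of side $2^j$ with a common face a \emph{boundary pair} if exactly one of them lies in $A_j$. By the same inequality, their union contains at least $2^{j(N-1)}/C$ edges between $A$ and its complement. In particular, it contains a point of $\Gamma$. Since $N\geq3$, the number of boundary pairs is at most
\[
m_j\coloneqq C_2\,p\,4^{-j},
\]
for a constant $C_2\geq1$. Let $j_*$ be the first index with $m_{j_*}<1$, or $j_*\coloneqq J$ if there is none up to $J$. Then $A_{j_*}\in\{\emptyset,\Lambda\}$ and $2^{j_*}\leq C\sqrt p$.

\step{Step 2: Encoding.}
Choose a point of $\Gamma$ in each boundary pair, and let $T$ be the set of the chosen points. Then $|T|\leq m\coloneqq\lfloor m_j\rfloor$.
The set $A_j$ is determined, up to complementation, by $T$ and by the list, for each point of $T$, of the faces of its block across which $A_j$ changes. There are at most $2^{2Nm}$ such lists. It remains to count the sets $T$.

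Order each linked piece $\gamma$ of $\Gamma$ by a depth-first traversal of a spanning tree. For any subset of $\gamma$, taken in this order, the distances between consecutive points add up to at most $12|\gamma|$. Hence $T$ is determined by the following data.
\begin{enumerate}[label=(\alph*)]
\item The set of the first points of $T$ in the pieces that it meets. This set has $q\leq\min\{p/k,m\}$ elements.
\item The number of further points of $T$ in each of these pieces. There are at most $4^m$ choices.
\item The increments between consecutive points. Completed by zeros, they form a vector in $\Z^{Nm}$ of $\ell^1$ norm at most $12Np$.
\end{enumerate}

\step{Step 3: Counting.}
With $\lambda\coloneqq4^{-j}$, the number of vectors in (c) is at most
\[
e^{12Np\lambda}\Big(\sum_{n\in\Z}e^{-\lambda|n|}\Big)^{Nm}\leq e^{12Np\lambda}(3/\lambda)^{Nm}\leq\exp\big(Cp(j+1)4^{-j}\big).
\]
For (a), set $x\coloneqq(p/V)k^{-1/4}2^{-3j/2}\leq1$. Then $q\leq(p/k)^{1/4}m_j^{3/4}\leq C_2xV$. So the number of choices is at most
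\[
\sum_{q\leq C_2xV}\binom Vq\leq x^{-C_2xV}(1+x)^V\leq\exp\big(CxV\log(e/x)\big).
\]
Finally, since $k^{-1/4}\log k$ is bounded,
\[
xV\log(e/x)\leq Cp\,2^{-3j/2}k^{-1/4}\big(\log(eV/p)+\log k+j\big)\leq Cp(j+1)2^{-3j/2}L(p,k)^2 .
\]
Multiplying these bounds proves the lemma.
\end{proof}

\end{document}
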